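\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}

\title{A Short Proof of the Serrin Type Criterion\\
for Three-Dimensional Viscous Compressible Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Xin proved that a strong solution of the barotropic
compressible Navier--Stokes equations in $\R^3$, possibly with vacuum,
continues as long as the density is bounded and $\sqrt\rho\,u$ satisfies
Serrin's condition. We give a short proof of this theorem, for all Serrin
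exponents and all physical viscosities. After the $H^1$ estimate, the
acceleration and the density gradient are bounded together, by one
Gronwall inequality for
$\|\sqrt\rho\,\dot u\|_{L^2}^2+\log^2(e+\|\na\rho\|_{L^2\cap L^q})$.
The estimates need no $L^p$ or BMO elliptic theory, no commutator
cancellations and no energy inequality.
\end{abstract}

\section{Introduction}

A viscous barotropic gas filling $\R^3$, with density $\rho\ge0$ and
velocity $u$, obeys
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\na P=Lu,
\qquad L=\mu\Delta+(\mu+\lambda)\na\dv .
\end{aligned}\right.
\end{equation}
Here $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and the viscosities are
constants with
\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+3\lambda\ge0 .
\end{equation}
We study the Cauchy problem
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0).
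\end{equation}

Smooth solutions without vacuum exist locally in time by work going back
to Nash \cite{Na}, and globally near a constant state by
Matsumura--Nishida \cite{MN}. For large data, Lions \cite{Li} and
Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} constructed global weak
solutions when $\gamma$ is not too small. Local strong solutions with
vacuum were obtained in \cite{CK,CCK}. Regular solutions of compressible
flow can break down in finite time \cite{Xin,MRRS}, so one asks which
quantities must become infinite when they do.

We write $\int f$ for the integral over $\R^3$, $\|\cdot\|_p$ for the
norm of $L^p=L^p(\R^3)$, and $\dot u=u_t+u\cdot\na u$. The homogeneous
Sobolev spaces are
\[
D^{k,p}=\{f\in L^1_{\rm loc}:\na^kf\in L^p\},\qquad D^2=D^{2,2},\qquad
D^1=\{f\in L^6:\na f\in L^2\}.
\]

\begin{definition}[Strong solutions]
A pair $(\rho,u)$ solving \eqref{ns} almost everywhere is a strong
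solution on $[0,T]$ if, for an exponent $q\in(3,6]$,
\begin{equation}\label{class}
\begin{gathered}
0\le\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in C([0,T];L^q),\\
u\in C([0,T];D^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\qquad u_t\in L^2(0,T;D^1).
\end{gathered}
\end{equation}
\end{definition}

In analogy with Beale--Kato--Majda \cite{BKM}, Huang--Xin \cite{HX}
showed that breakdown forces $\na u\notin L^1_tL^\infty_x$ when
$\lambda<7\mu$. Huang--Li--Xin \cite{HLX0} removed this restriction and
replaced $\na u$ by its symmetric part. For $\lambda<7\mu$,
Sun--Wang--Zhang \cite{SWZ} and, independently, Huang--Li--Xin \cite{HLX}
proved that the density itself must become unbounded. Our subject is the
main theorem of \cite{HLX}, a compressible version of Serrin's criterion
\cite{Se} that holds under \eqref{visc} alone.

\begin{theorem}[Huang--Li--Xin]\label{main}
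Suppose that, for some $\tilde q\in(3,\infty)$ and $g\in L^2$,
\begin{gather}
0\le\rho_0\in L^1\cap H^1\cap W^{1,\tilde q},\qquad
u_0\in D^1\cap D^2,\label{reg}\\
-Lu_0+\na P(\rho_0)=\sqrt{\rho_0}\,g.\label{comp}
\end{gather}
Let $(\rho,u)$ be a strong solution of \eqref{ns}--\eqref{data} whose
maximal existence time $T^*$ is finite. Then, whenever
\begin{equation}\label{serrin}
\frac2s+\frac3r\le1,\qquad 3<r\le\infty,
\end{equation}
we have
\begin{align}
\lim_{T\to T^*}\Big(\|\dv u\|_{L^1(0,T;L^\infty)}
+\|\sqrt\rho\,u\|_{L^s(0,T;L^r)}\Big)&=\infty,\label{c1}\\
\lim_{T\to T^*}\Big(\|\rho\|_{L^\infty(0,T;L^\infty)}
+\|\sqrt\rho\,u\|_{L^s(0,T;L^r)}\Big)&=\infty.\label{c2}
\end{align}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{HLX}, with the same hypotheses and
conclusions; our contribution is the proof. For extensions to heat
conducting and magnetic flows, weak Lebesgue norms and two-phase flows,
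see \cite{HL,XXZ,LYZ}.
\end{remark}

\begin{remark}
We keep the exponent $q$ in \eqref{class} fixed. Since \eqref{class}
includes $\rho_0\in W^{1,q}$, we may take $\tilde q=q$. The criterion
\eqref{c2} then shows that $T^*$ is the same for all admissible $q$.
\end{remark}

Let us describe the argument and compare it with earlier ones. The proof
in \cite{HLX} starts from the energy inequality and then makes three
successive Gronwall arguments.
\begin{enumerate}
\item[(i)] The norm $\|\na u\|_2$ is bounded by means of the effective
viscous flux.
\item[(ii)] The norm $\|\sqrt\rho\,\dot u\|_2$ is bounded by Hoff's method
\cite{Ho}. One applies $\partial_t+\dv(u\,\cdot)$ to the momentum
equation and integrates by parts until the terms containing $\na^2u$ and
$\na P$ cancel.
\item[(iii)] The norm $\|\na\rho\|_q$ is bounded using $W^{2,q}$ estimates
for $L$ and a Beale--Kato--Majda inequality.
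\end{enumerate}
Each stage uses $L^p$ elliptic theory with $p\ne2$. The shortest variant
known to us inserts the Serrin norm into the argument of \cite{SWZ}; this
is the route followed in \cite{LYZ}. It has the same three stages, with
(iii) resting on BMO estimates for $L$ and a Brezis--Wainger inequality.

The present proof is shorter because of two observations, which to our
knowledge have not been used for this problem. First, stage (ii) need not
be closed before stage (iii). Its quadratic term can be bounded crudely
by $\|\na u\|_2\|\na u\|_\infty$. This costs a factor
$\Lambda=\log(e+\|\na\rho\|_2+\|\na\rho\|_q)$, which is absorbed by
working with the single functional
\[
\Phi=\int\rho|\dot u|^2+\Lambda^2 .
\]
Second, Hoff's cancellations are unnecessary. Write the momentum equation
as $\rho\dot u=Lw$. In $\dv(\dot u-w_t)$ and $\curl(\dot u-w_t)$ the only
second derivatives are those of $w$, and these are controlled in $L^2$ by
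$\rho\dot u$ itself. Apart from local existence, the whole proof then
uses only Plancherel's theorem, the H\"older and Sobolev inequalities,
integration along particle paths, and the dyadic sum in
Lemma~\ref{sup}.

Several ingredients are borrowed. The field $w$ is that of \cite{SWZ}
(see also \cite{Ho2}); its divergence is a multiple of the effective
viscous flux. Lemma~\ref{first} is a version of \cite[Lemma 3.1]{HLX} and
\cite[Proposition 3.2]{SWZ}, and estimates of this kind go back to
Desjardins \cite{De}. The idea of propagating $\int\rho|\dot u|^2$ is
Hoff's. Inequality \eqref{sup2} is of Beale--Kato--Majda type, with the
logarithm confined to the pressure as in \cite{SWZ}, and it is proved by
the standard frequency splitting (see \cite{BCD}).

Section 2 recalls the local theory and proves the two sup-norm bounds
that we need. Section 3 proves Theorem~\ref{main}.

\section{Preliminaries}

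As in \cite{HLX,SWZ}, the starting point is the local theorem of
Cho--Choe--Kim \cite{CCK}.

\begin{lemma}[\cite{CCK}]\label{local}
Assume \eqref{reg} and \eqref{comp} with $\tilde q=q\in(3,6]$. Then
\eqref{ns}--\eqref{data} has a unique strong solution on a maximal
interval $[0,T^*)$, and $\rho\in C([0,T^*);H^1)$. If $T^*<\infty$, then
\[
\limsup_{t\to T^*}\big(\|\rho(t)\|_{H^1\cap W^{1,q}}
+\|\na u(t)\|_2\big)=\infty .
\]
\end{lemma}

We use the last assertion only to restart the solution: Section 3 bounds
every norm that occurs in \eqref{reg} and \eqref{comp}.

For $T<T^*$, \eqref{class} shows that $u$ is bounded on $[0,T]$ and
$\na u\in L^1(0,T;L^\infty)$. Hence the flow of $u$ is bi-Lipschitz, and
its Jacobian has logarithmic derivative $\dv u$. Along particle paths we
integrate $(\partial_t+u\cdot\na)\rho=-\rho\dv u$ and
\[
(\partial_t+u\cdot\na)\partial_i\rho
=-\partial_iu\cdot\na\rho-\partial_i\rho\dv u-\rho\,\partial_i\dv u .
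\]
This gives the usual transport estimates: $\|\na\rho\|_p$ is absolutely
continuous for $p=2,q$, and
\begin{gather}
\|\rho(t)\|_1=\|\rho_0\|_1,\qquad
\|\rho(t)\|_\infty\le\|\rho_0\|_\infty
\exp\int_0^t\|\dv u\|_\infty\,d\tau,\label{tr0}\\
\frac d{dt}\|\na\rho\|_p\le C\|\na u\|_\infty\|\na\rho\|_p
+\|\rho\na\dv u\|_p\qquad(p=2,q).\label{tr1}
\end{gather}

Put $\nu=2\mu+\lambda$. Then $\nu>\mu$ and
$L=\nu\na\dv-\mu\curl\curl$. The bilinear form of $-L$ on $D^1$ is
\[
B(\phi,\psi)=\int\big(\nu\dv\phi\dv\psi+\mu\curl\phi\cdot\curl\psi\big).
\]
Since $\|\na\phi\|_2^2=\|\dv\phi\|_2^2+\|\curl\phi\|_2^2$, we have
$\mu\|\na\phi\|_2^2\le B(\phi,\phi)\le\nu\|\na\phi\|_2^2$. The symbol of
$-L$ has eigenvalues $\mu|\xi|^2$ and $\nu|\xi|^2$. Thus the symbol of
$L^{-1}$ is smooth for $\xi\ne0$ and homogeneous of degree $-2$.

\begin{lemma}\label{sup}
Let $u\in D^1$ satisfy $Lu=f+\na P$, where $f\in L^2\cap L^6$,
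$P\in W^{1,q}$ with $q>3$, and $\|P\|_\infty\le K$. For each $\ep>0$
there is $C_\ep=C(\ep,K,q,\mu,\lambda)$ such that
\begin{align}
\|u\|_\infty&\le\ep\|f\|_2+C_\ep\big(\|\na u\|_2+1\big),\label{sup1}\\
\|\na u\|_\infty&\le\ep\|f\|_6
+C_\ep\big(\|\na u\|_2+\log(e+\|\na P\|_q)\big).\label{sup2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty$ equal to $1$ near the origin. Let $S_j$ be the
Fourier multiplier $\chi(2^{-j}\xi)$, and let $Q_j=S_{j+1}-S_j$. If a
symbol $m$ is smooth for $\xi\ne0$ and homogeneous of degree $k$, then
$m(D)Q_j$ is convolution with $2^{j(k+3)}\varphi(2^jx)$ for a fixed
Schwartz function $\varphi$. By H\"older's inequality, it maps $L^p$ to
$L^\infty$ with norm at most $C2^{j(k+3/p)}$. Applying this to
$Q_ju=L^{-1}Q_jf+L^{-1}Q_j\na P$ gives
\begin{align*}
\|Q_ju\|_\infty&\le C2^{-j/2}\|f\|_2+C2^{-j}K,\\
\|Q_j\na u\|_\infty&\le C2^{-j/2}\|f\|_6
+C\min\big\{K,\ 2^{-j(1-3/q)}\|\na P\|_q\big\}.
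\end{align*}
Write $u=S_Ju+\sum_{j\ge J}Q_ju$, with $J\ge0$ so large that
$C\sum_{j\ge J}2^{-j/2}\le\ep$. The first term satisfies
$\|S_Ju\|_{W^{1,\infty}}\le C_J\|u\|_6\le C_J\|\na u\|_2$. To sum the
minima, use the first entry as long as the second exceeds $1$. This
happens for at most $C\log(e+\|\na P\|_q)$ indices $j\ge0$, and the
remaining terms are dominated by a geometric series with sum at most $C$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with \eqref{c2}. The quantity there is nondecreasing in $T$, so
if \eqref{c2} fails then
\begin{equation}\label{hyp}
\|\rho\|_{L^\infty(0,T^*;L^\infty)}
+\|\sqrt\rho\,u\|_{L^s(0,T^*;L^r)}<\infty .
\end{equation}
From now on $C$ denotes constants independent of $t\in[0,T^*)$ and of
$\ep\in(0,1)$, while $C_\ep$ may depend on $\ep$. By \eqref{hyp} and
conservation of mass, $\rho$ and $P$ are bounded in $L^1\cap L^\infty$,
and $|\na P|\le C|\na\rho|$. The continuity equation gives
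\begin{equation}\label{Pt}
P_t=-u\cdot\na P-\gamma P\dv u=-\dv(Pu)-(\gamma-1)P\dv u .
\end{equation}

Split the velocity as
\[
u=w+z,\qquad z=\nu^{-1}\na\Delta^{-1}P\in D^1 .
\]
Then $\nu\dv z=P$, $\curl z=0$ and $Lz=\na P$, so the momentum equation
reads $Lw=\rho\dot u$. For each $T<T^*$, \eqref{class} and
$\rho\in C([0,T];H^1)$ imply
\begin{equation}\label{qual}
\rho_t\in C([0,T];L^{3/2}\cap L^2),\qquad
w\in H^1(0,T;D^1),\qquad \dot u\in L^2(0,T;D^1).
\end{equation}
Indeed, $u$ is continuous in $L^6\cap L^\infty$,
$\rho_t=-u\cdot\na\rho-\rho\dv u$, $\nu\|\na z_t\|_2=\|P_t\|_2$, and
$u\cdot\na u$ is bounded in $H^1$. In particular
$\rho\dot u\in L^{6/5}\cap L^6$ for almost every $t$, and at such times
\begin{equation}\label{weak}
B(w,\phi)=-\int\rho\dot u\cdot\phi\qquad\text{for all }\phi\in D^1 .
\end{equation}

Set
\[
E=1+B(w,w),\qquad A=\int\rho|\dot u|^2 .
\]
Plancherel's theorem, and \eqref{sup1} with $f=\rho\dot u$, give
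\begin{equation}\label{basic}
\begin{gathered}
\|\na z\|_2\le C,\qquad \|\na u\|_2+\|\na w\|_2\le CE^{1/2},\qquad
\|\na^2w\|_2\le CA^{1/2},\\
\|u\|_\infty\le\ep A^{1/2}+C_\ep E^{1/2}.
\end{gathered}
\end{equation}

The Serrin norm enters only in the next lemma.

\begin{lemma}\label{first}
If \eqref{hyp} holds, then
$\displaystyle\sup_{0\le t<T^*}E+\int_0^{T^*}A\,dt<\infty$.
\end{lemma}

\begin{proof}
We have
$\frac12E'=B(w,u_t)-B(w,z_t)=B(w,u_t)-\int P_t\dv w$.
Use \eqref{weak} with $\phi=u_t=\dot u-u\cdot\na w-u\cdot\na z$ in the
first term, and \eqref{Pt} in the second:
\begin{align*}
\tfrac12E'+A={}&\int\rho\dot u\cdot(u\cdot\na w)
+\int\rho\dot u\cdot(u\cdot\na z)\\
&-\int Pu\cdot\na\dv w+(\gamma-1)\int P\dv u\dv w .
\end{align*}
By \eqref{basic} with $\ep$ small, the last three terms together are at
most
\[
CA^{1/2}\|u\|_\infty+CE\le\tfrac14A+CE .
\]
Let $\theta=3/r\in[0,1)$. By the H\"older, Sobolev and Young
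inequalities, the first term is at most
\begin{align*}
A^{1/2}\|\sqrt\rho\,u\|_r\|\na w\|_2^{1-\theta}\|\na w\|_6^{\theta}
&\le C\|\sqrt\rho\,u\|_r\,E^{(1-\theta)/2}A^{(1+\theta)/2}\\
&\le\tfrac14A+C\|\sqrt\rho\,u\|_r^{2/(1-\theta)}E .
\end{align*}
Therefore
\[
E'+A\le C\big(1+\|\sqrt\rho\,u\|_r^{2/(1-\theta)}\big)E .
\]
By \eqref{serrin} we have $2/(1-\theta)\le s$, so the coefficient of $E$
is integrable on $(0,T^*)$. Gronwall's inequality proves the lemma.
\end{proof}

The second lemma supplies all the remaining bounds at once.

\begin{lemma}\label{second}
If \eqref{hyp} holds, then $A+\|\na\rho\|_2+\|\na\rho\|_q$ is bounded on
$[0,T^*)$, after $A$ is modified on a null set.
\end{lemma}

\begin{proof}
Put
\[
N=\|\na\dot u\|_2,\qquad Y=e+\|\na\rho\|_2+\|\na\rho\|_q,\qquad
\Lambda=\log Y\ge1 .
\]
By Lemma~\ref{first}, $\|\na u\|_2\le C$. Since
$\|\rho\dot u\|_6\le CN$, Lemma~\ref{sup} gives
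\begin{equation}\label{linf}
\|u\|_\infty^2\le C(1+A),\qquad
\|\na u\|_\infty\le\ep N+C_\ep\Lambda .
\end{equation}

\emph{The acceleration.} Let a superscript $h$ denote evaluation at time
$t+h$. Subtract \eqref{weak} at time $t$ from \eqref{weak} at time $t+h$,
both with $\phi=\dot u^h+\dot u$. The result is
\[
A^h-A=-B(w^h-w,\dot u^h+\dot u)-\int(\rho^h-\rho)\,\dot u^h\cdot\dot u .
\]
Divide by $h$ and let $h\downarrow0$. By \eqref{qual} and
$D^1\subset L^6$, the right side converges in $L^1(0,T)$ for every
$T<T^*$. Hence $A$ has a representative that is absolutely continuous on
each $[0,T]$, and
\begin{equation}\label{Aprime}
\tfrac12A'=-B(w_t,\dot u)-\tfrac12\int\rho_t|\dot u|^2
=-B(\dot u,\dot u)+B(b,\dot u)-\int\rho\,(u\cdot\na\dot u)\cdot\dot u ,
\end{equation}
where $b=\dot u-w_t=u\cdot\na u+z_t$. The product rule and \eqref{Pt}
give, with summation over repeated indices,
\begin{align*}
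\dv b&=u\cdot\na\dv w+\partial_iu_j\,\partial_ju_i
-\gamma\nu^{-1}P\dv u,\\
\curl b&=u\cdot\na\curl w+\na u_j\times\partial_ju .
\end{align*}
Since $\na u$ and $P$ are bounded in $L^2$, \eqref{basic} yields
$\|\na b\|_2\le C(\|u\|_\infty A^{1/2}+\|\na u\|_\infty)$. The last
integral in \eqref{Aprime} is at most $CN\|u\|_\infty A^{1/2}$ in
absolute value. Thus
\begin{equation}\label{Aineq}
\tfrac12A'+\mu N^2\le CN\big(\|u\|_\infty A^{1/2}+\|\na u\|_\infty\big).
\end{equation}

\emph{The density gradient.} We have
$\na\dv u=\na\dv w+\nu^{-1}\na P$, and $\|\na\rho\|_3\le Y$ by
interpolation. For $p=2,q$, the embedding $H^1\subset L^p$ and
Plancherel's theorem applied to $Lw=\rho\dot u$ give
\[
\|\na\dv w\|_p\le C\|\rho\dot u\|_{H^1}
\le C\|\rho\|_{W^{1,3}}\|\dot u\|_6+C\|\rho\|_\infty N\le CYN .
\]
Inserting this in \eqref{tr1} and dividing by $Y$, we obtain
\begin{equation}\label{Lineq}
\Lambda'\le C\big(1+\|\na u\|_\infty+N\big).
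\end{equation}

\emph{The sum.} Let $\Phi=A+\Lambda^2$. Add $\Lambda$ times \eqref{Lineq}
to \eqref{Aineq}, and use the bound for $\|\na u\|_\infty$ in
\eqref{linf}:
\begin{align*}
\tfrac12\Phi'+\mu N^2
&\le C(N+\Lambda)\|\na u\|_\infty
+CN\big(\|u\|_\infty A^{1/2}+\Lambda\big)+C\Lambda\\
&\le C\ep N^2+C_\ep N\big(1+\|u\|_\infty\big)\Phi^{1/2}+C_\ep\Phi .
\end{align*}
Fix $\ep$ with $C\ep\le\mu/2$. Cauchy's inequality and \eqref{linf} then
give
\[
\Phi'\le C\big(1+\|u\|_\infty^2\big)\Phi\le C(1+A)\Phi .
\]
Now $\Phi(0)$ is finite by absolute continuity, and $A\in L^1(0,T^*)$ by
Lemma~\ref{first}. Gronwall's inequality bounds $\Phi$ on $[0,T^*)$.
\end{proof}

By the two lemmas, $\rho$ stays bounded in $L^1\cap H^1\cap W^{1,q}$ and
$u$ stays bounded in $D^1$. Moreover
$\|\na^2u\|_2\le C\|\rho\dot u+\na P\|_2\le C$, and at almost every time
\eqref{comp} holds with $g=-\sqrt\rho\,\dot u$, which is bounded in $L^2$.
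By Lemma~\ref{local}, this contradicts $T^*<\infty$. Hence \eqref{c2}
holds.

Finally, if \eqref{c1} failed, \eqref{tr0} would bound $\rho$ in
$L^\infty(0,T^*;L^\infty)$, and \eqref{c2} would fail too. This proves
Theorem~\ref{main}. \qed

\end{document}
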